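\documentclass[11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\title{A Short Proof of the Spectral Limits of the Neumann--Poincar\'e Operator on Degenerating Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

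\begin{abstract}
We give a short proof of Choi's theorems on the Neumann--Poincar\'e spectrum of degenerating circular tori. For the horn torus, the limit set is $[-1/2,0]$ plus the positive eigenvalues of explicit operators on the line, and for the thin ring it is $[0,1/2]$. Both results follow from one pointwise comparison of the integral kernels with those of a straight cylinder. The argument also gives an exponential rate for the thin ring.
\end{abstract}

\section{Introduction}

The eigenvalues of the Neumann--Poincar\'e (NP) operator measure how the energy of a single-layer potential can be divided between a domain and its exterior, and they determine the quasi-static plasmon resonances of the domain. On a smooth closed surface they lie in $[-1/2,1/2]$ and tend to zero (see \cite{KPS,AKMP}).

When the domain degenerates, the eigenvalues may fill intervals. This has been shown for thin planar domains \cite{AKM,CLS}, for thin ellipsoids and flat domains \cite{AKLM}, and for nearly touching spheres \cite{ADM}. A related principle, which carries the spectrum of a blow-up model over to a singular domain, is proved in \cite{Jung}. The usual method is to construct approximate eigenfunctions. It shows that a given set is approached by the spectrum, but it does not exclude other limit points.

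For circular tori, Ando et al.\ \cite{AJKKM} found a Fourier decomposition of the NP operator and obtained infinitely many eigenvalues of each sign. The resonances of rings were studied in \cite{Majic,RS}. The limit of the full spectrum was determined by Choi \cite{Choi}, both when the hole closes (the horn torus) and when the cross-section shrinks (the thin ring). That proof, the only one known to us, writes the matrix entries as products of associated Legendre functions. It combines their Bessel asymptotics in each Fourier mode, bounds uniform in the mode from a comparison principle for differential equations, the Birman--Schwinger principle, and Whipple's formulas.

In this paper, we reprove both limits without these tools. Theorem~\ref{thm:horn} contains all assertions of \cite[Theorem~5.6]{Choi} on the horn torus, including the convergence of the positive eigenvalues with multiplicity. Theorem~\ref{thm:ring} contains \cite[Theorem~6.2]{Choi} on the thin ring. In terms of the toroidal parameter $\tau$, it improves the bound $C\tau^{-2}$ for the negative eigenvalues to $C\tau e^{-\tau}$, and it gives the same rate for the Hausdorff distance. The auxiliary estimates of \cite[Theorem~5.3]{Choi} are not needed, and we do not reprove them.

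Our main observation is that one should take the limit in the kernels, and only afterwards in their Fourier coefficients. The NP operator is built from two convolution kernels. After a rescaling, they converge in $L^1$ and in $L^{3/2}$ to kernels on a cylinder. Hence their Fourier transforms converge in $L^\infty$ and in $L^3$, in both frequency variables together. This yields convergence in operator norm for the sum of all Fourier blocks, and elementary perturbation theory finishes the proof.

Several ingredients come from earlier work. The Fourier decomposition and the integrals defining its coefficients are due to \cite{AJKKM}. From \cite{Choi} we take the symmetric matrix form, its realization on step functions, the limiting operators, the idea of the test function in Proposition~\ref{prop:limit}, and the idea of treating the thin ring by exchanging the two Fourier indices. We prove everything that we use from these two papers.

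Section~\ref{sec:prelim} collects the standard facts, and section~\ref{sec:matrix} derives the matrix of the NP operator from the distance formula. The kernel comparison is made in section~\ref{sec:kernels}. Sections~\ref{sec:horn} and \ref{sec:ring} apply it to the horn torus and the thin ring.

\section{Preliminary}
\label{sec:prelim}

\subsection{Layer potentials and spectra}

For a bounded smooth domain $\Omega\subset\RR^3$ with outward unit normal $\nu$, and for $x\in\partial\Omega$, put
\[
\Scal_{\partial\Omega}[\varphi](x)=-\int_{\partial\Omega}\frac{\varphi(y)}{4\pi|x-y|}\,dS(y),
\qquad
\Kcal^*_{\partial\Omega}[\varphi](x)=\int_{\partial\Omega}\frac{\langle x-y,\nu_x\rangle}{4\pi|x-y|^3}\,\varphi(y)\,dS(y).
\]
The form $-\int_{\partial\Omega}\varphi\,\overline{\Scal_{\partial\Omega}[\psi]}\,dS$ is a continuous inner product on $L^2(\partial\Omega)$. The completion $\mathscr H^*$ for this inner product is $H^{-1/2}(\partial\Omega)$ with an equivalent norm. On $\mathscr H^*$, the NP operator $\Kcal^*_{\partial\Omega}$ is compact and self-adjoint, has norm $1/2$, and has the eigenvalue $1/2$ (see \cite{KPS,AKMP}).

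For a bounded self-adjoint operator $A$, let $N_+(\lambda,A)$ be the rank of its spectral projection for $(\lambda,\infty)$. We write $d_{\mathrm H}$ for the Hausdorff distance. The spectral theorem gives
\begin{equation}\label{dist}
\dist(\mu,\sigma(A))=\inf_{\|u\|=1}\|(A-\mu)u\|,
\quad\text{and so}\quad
d_{\mathrm H}(\sigma(A),\sigma(B))\le\|A-B\|
\end{equation}
for bounded self-adjoint $B$. Moreover, for real $\lambda\notin\sigma(A)$,
\begin{equation}\label{rank}
N_+(\lambda,B)=N_+(\lambda,A)\quad\text{if }\|A-B\|\text{ is small enough}.
\end{equation}
Indeed, the two projections are integrals of the resolvents over a fixed contour, and orthogonal projections at distance less than $1$ have equal rank.

Throughout, $C$ stands for absolute constants, and $\TT=\RR/2\pi\ZZ$.

\subsection{Toroidal coordinates}

For $\tau>0$ and $(\phi,\theta)\in\TT^2$, let
\[
x=\frac1\omega\,(\sinh\tau\cos\phi,\ \sinh\tau\sin\phi,\ \sin\theta),
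\qquad \omega=\cosh\tau-\cos\theta .
\]
For fixed $\tau$, these points form the boundary of a solid torus $\Omega_\tau$ whose minor and major radii have the ratio $1/\cosh\tau$. Every circular torus is similar to some $\Omega_\tau$, and similarities preserve the NP spectrum. The horn torus is the limit $\tau\downarrow0$, and the thin ring is the limit $\tau\to\infty$. We abbreviate $\Kcal^*_\tau=\Kcal^*_{\partial\Omega_\tau}$ and $\Scal_\tau=\Scal_{\partial\Omega_\tau}$.

The coordinates $(\tau,\phi,\theta)$ are orthogonal, with scale factors $1/\omega$, $\sinh\tau/\omega$, $1/\omega$, and $\tau$ decreases outward. Thus, on $\partial\Omega_\tau$,
\begin{equation}\label{area}
dS=\omega^{-2}\sinh\tau\,d\phi\,d\theta,\qquad \partial_\nu=-\omega\,\partial_\tau .
\end{equation}
Let primes mark the coordinates of a second point $y$. Since $|x|^2=(\cosh\tau+\cos\theta)/\omega$, expanding the square gives
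\begin{equation}\label{distance}
|x-y|^2=\frac{2}{\omega\omega'}\bigl[\cosh\tau\cosh\tau'-\sinh\tau\sinh\tau'\cos(\phi-\phi')-\cos(\theta-\theta')\bigr].
\end{equation}

\section{Matrix representation of the NP operator}
\label{sec:matrix}

On $\TT^2$, let $q_\tau(\phi,\theta)=\sinh^2\tau\,(1-\cos\phi)+1-\cos\theta$ and
\begin{equation}\label{kernels}
k_\tau=\frac1{4\pi\sqrt{2q_\tau}},
\qquad
h_\tau=-\frac{\cosh\tau}{2}\,\frac{\sinh^2\tau\,(1-\cos\phi)}{q_\tau}\,k_\tau .
\end{equation}
These kernels are real, even, and integrable. Their Fourier coefficients are the real numbers
\[
b_{mn}(\tau)=\int_{\TT^2}k_\tau\,e^{-i(m\phi+n\theta)}\,d\phi\,d\theta,
\qquad
d_{mn}(\tau)=\int_{\TT^2}h_\tau\,e^{-i(m\phi+n\theta)}\,d\phi\,d\theta .
\]
We also need a multiple of the Poisson kernel,
\begin{equation}\label{poisson}
w_\tau(\theta)=\frac{\sinh^2\tau}{2(\cosh\tau-\cos\theta)}
=\frac{\sinh\tau}{2}\sum_{j\in\ZZ}e^{-|j|\tau}e^{ij\theta}.
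\end{equation}
Let $W_\tau$ be the matrix of multiplication by $w_\tau$ in the Fourier basis of $L^2(\TT^2)$. Its entry at $((m,n),(m',l))$ is $\frac12\delta_{mm'}\sinh\tau\,e^{-|n-l|\tau}$. The next statement is the representation of \cite{AJKKM} in the form of \cite[Proposition~3.2]{Choi}.

\begin{prop}\label{prop:matrix}
All $b_{mn}(\tau)$ are positive, and $\Kcal^*_\tau$ is unitarily equivalent to the operator
\begin{equation}\label{matrix}
\widetilde K_\tau=\diag\bigl(d_{mn}(\tau)\bigr)+\Acal_\tau W_\tau\Acal_\tau,
\qquad \Acal_\tau=\diag\Bigl(\sqrt{b_{mn}(\tau)}\Bigr),
\end{equation}
on $\ell^2(\ZZ^2)$.
\end{prop}

\begin{proof}
Let $x,y\in\partial\Omega_\tau$, and evaluate $q_\tau$ and $k_\tau$ at $(\phi-\phi',\theta-\theta')$. The bracket in \eqref{distance} then equals $q_\tau$. By \eqref{area} and \eqref{distance},
\[
\frac{dS(y)}{4\pi|x-y|}=\sinh\tau\,\frac{\omega^{1/2}}{(\omega')^{3/2}}\,k_\tau\,d\phi'\,d\theta'
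\]
and
\[
\frac{\langle x-y,\nu_x\rangle}{|x-y|^2}
=-\omega\,\partial_\tau\log|x-y|
=\frac{\sinh\tau}2-\frac{\omega\sinh\tau\cosh\tau\,(1-\cos(\phi-\phi'))}{2q_\tau}.
\]
Writing $*$ for convolution on $\TT^2$, we obtain, for smooth $f$,
\[
-\Scal_\tau[\omega^{3/2}f]=\sinh\tau\;\omega^{1/2}\,(k_\tau*f),
\qquad
\Kcal^*_\tau[\omega^{3/2}f]=\omega^{3/2}\bigl(h_\tau*f+w_\tau\,(k_\tau*f)\bigr).
\]
Consider the densities $\varphi_{mn}=\omega^{3/2}e^{i(m\phi+n\theta)}$. By the first identity and \eqref{area}, they are orthogonal in $\mathscr H^*$, with squared norms $4\pi^2\sinh^2\tau\;b_{mn}(\tau)$. Hence $b_{mn}(\tau)>0$. Their span is dense in $L^2(\partial\Omega_\tau)$, and therefore in $\mathscr H^*$. By the second identity and \eqref{poisson},
\[
\Kcal^*_\tau[\varphi_{ml}]=d_{ml}(\tau)\,\varphi_{ml}+\frac{\sinh\tau}2\,b_{ml}(\tau)\sum_{n\in\ZZ}e^{-|n-l|\tau}\varphi_{mn},
\]
where the series converges uniformly. Normalizing the $\varphi_{mn}$ gives \eqref{matrix}.
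\end{proof}

\section{Bessel asymptotics from the kernels}
\label{sec:kernels}

Let $Y=\TT\times\RR$ be the cylinder, and give $\Lambda=\ZZ\times\RR$ the product of the counting and Lebesgue measures. We use the Fourier transform
\[
\widehat f(m,s)=\int_Yf(\phi,z)\,e^{-i(m\phi+sz)}\,d\phi\,dz .
\]
By the Hausdorff--Young inequality, it extends to a bounded map from $L^{3/2}(Y)$ to $L^3(\Lambda)$.

\subsection{Kernels on the cylinder}

On $Y$, let
\[
\rho=\sqrt{2(1-\cos\phi)+z^2},\qquad
k=\frac1{4\pi\rho},\qquad
h=-\frac{1-\cos\phi}{4\pi\rho^3}.
\]
For $|\phi|\le\pi$, the function $\rho^2$ is comparable to $\phi^2+z^2$. Also, $|h|\le C\min\{\rho^{-1},\rho^{-3}\}$. Therefore
\begin{equation}\label{integrable}
k\in L^{3/2}(Y),\qquad (1+|z|)\,h\in L^1(Y).
\end{equation}
We set $b=\widehat k$ and $d=\widehat h$. By \eqref{integrable}, $b\in L^3(\Lambda)$, and
\begin{equation}\label{lipschitz}
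|d(m,s)-d(m,s')|\le C|s-s'|\qquad\text{for all }m,s,s'.
\end{equation}
The following computation is classical. In particular, the monotonicity of the product $I_mK_m$ of the modified Bessel functions is well known (see \cite{Baricz}).

\begin{lemma}\label{lem:bessel}
For $s\neq0$, we have
\begin{equation}\label{symbols}
b(m,s)=I_{|m|}(|s|)K_{|m|}(|s|)>0,\qquad d(m,s)=\frac s2\,\partial_sb(m,s).
\end{equation}
Moreover, $-\frac12\le d\le0$ and $d(0,0)=-\frac12$. For fixed $m$, we have $s\,b(m,s)\to\frac12$ and $s\,d(m,s)\to-\frac14$ as $s\to+\infty$.
\end{lemma}

\begin{proof}
Both kernels are even in each variable, so we may take $m\ge0$ and $s>0$. Put
\[
p_m(u)=e^{-u}I_m(u)=\frac1{2\pi}\int_\TT e^{-u(1-\cos\phi)}e^{-im\phi}\,d\phi .
\]
Then $0<p_m(u)\le1$ for $u>0$, $p_0(0)=1$, and $\sqrt{2\pi u}\,p_m(u)\to1$ as $u\to\infty$ (see \cite[Eqs.~10.25.2, 10.32.3, 10.40.1]{DLMF}).

We write $\rho^{-1}=\int_0^\infty(2\pi u)^{-1/2}e^{-u\rho^2/2}\,du$. The integrals over $[1/N,N]$ increase to $\rho^{-1}$, so they converge in $L^{3/2}(Y)$. We may thus take the Fourier transform under the integral sign, which gives
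\begin{equation}\label{heat}
b(m,s)=\frac12\int_0^\infty e^{-s^2/(2u)}\,p_m(u)\,\frac{du}u .
\end{equation}
By \cite[6.653(1)]{GR},
\[
\int_0^\infty\exp\Bigl(-\frac x2-\frac{\alpha^2+\beta^2}{2x}\Bigr)I_m\Bigl(\frac{\alpha\beta}x\Bigr)\frac{dx}x=2I_m(\alpha)K_m(\beta),\qquad 0<\alpha<\beta .
\]
Let $\alpha,\beta\to s$ with $\alpha\beta=s^2$, and substitute $x=s^2/u$. By monotone convergence, \eqref{heat} equals $I_m(s)K_m(s)$. The second formula in \eqref{symbols} is the Fourier transform of the identity $h=-\frac12\partial_z(zk)$.

We now differentiate \eqref{heat} and substitute $v=s^2/(2u)$ to get
\[
b(m,s)=\frac12\int_0^\infty p_m\Bigl(\frac{s^2}{2v}\Bigr)e^{-v}\,\frac{dv}v,
\qquad
d(m,s)=-\frac12\int_0^\infty p_m\Bigl(\frac{s^2}{2v}\Bigr)e^{-v}\,dv .
\]
Since $d$ is continuous, this shows that $-\frac12\le d\le0$ and $d(0,0)=-\frac12$. For fixed $m$, the function $s\,p_m(s^2/(2v))$ is bounded by a multiple of $\sqrt v$ and tends to $\sqrt{v/\pi}$ as $s\to\infty$. Dominated convergence gives the two limits.
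\end{proof}

\subsection{Convergence of the matrix entries}

Let $E_n=[n\tau,(n+1)\tau)$. We regard the matrix entries as step functions on $\Lambda$:
\[
b_\tau(m,s)=b_{mn}(\tau),\qquad d_\tau(m,s)=d_{mn}(\tau)\qquad\text{for }s\in E_n .
\]
Both spectral limits rest on the following proposition.

\begin{prop}\label{prop:entries}
For $0<\tau\le1$, we have
\begin{equation}\label{uniform}
\sup_\Lambda|d_\tau-d|\le C\tau,\qquad \sup_\Lambda b_\tau\le C\log(2/\tau).
\end{equation}
Furthermore, $b_\tau\in L^3(\Lambda)$, and $b_\tau\to b$ in $L^3(\Lambda)$ as $\tau\downarrow0$.
\end{prop}

\begin{proof}
We substitute $\theta=\tau z$. Let $\widetilde k_\tau(\phi,z)=\tau k_\tau(\phi,\tau z)$ and $\widetilde h_\tau(\phi,z)=\tau h_\tau(\phi,\tau z)$ on $Y_\tau=\TT\times[-\pi/\tau,\pi/\tau]$, and extend both by zero to $Y$. Their Fourier transforms at $(m,n\tau)$ are $b_{mn}(\tau)$ and $d_{mn}(\tau)$. On $Y_\tau$, formula \eqref{kernels} reads
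\[
\widetilde k_\tau=r^{-1/2}\,k,\qquad
\widetilde h_\tau=\cosh\tau\,\Bigl(\frac{\sinh\tau}\tau\Bigr)^2r^{-3/2}\,h,
\]
where
\[
r=\frac{2q_\tau(\phi,\tau z)}{\tau^2\rho^2}
=\frac{2(1-\cos\phi)}{\rho^2}\Bigl(\frac{\sinh\tau}\tau\Bigr)^2
+\frac{z^2}{\rho^2}\Bigl(\frac{\sin(\tau z/2)}{\tau z/2}\Bigr)^2 .
\]
Thus $r$ is a convex combination of two squares. Each of them lies in $[4/\pi^2,2]$ and differs from $1$ by at most $C\tau(1+|z|)$. Consequently,
\begin{equation}\label{pointwise}
\Bigl|\frac{\widetilde k_\tau}k-1\Bigr|+\Bigl|\frac{\widetilde h_\tau}h-1\Bigr|
\le C\min\{1,\tau(1+|z|)\}
\end{equation}
almost everywhere on $Y_\tau$. This also holds outside $Y_\tau$, where the left-hand side is $2$ and the minimum is $1$.

By \eqref{integrable} and \eqref{pointwise}, we have $\|\widetilde h_\tau-h\|_1\le C\tau$. Hence $|d_{mn}(\tau)-d(m,n\tau)|\le C\tau$ for all $m,n$, and \eqref{lipschitz} gives the first bound in \eqref{uniform}. The second one follows from
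\[
b_{mn}(\tau)\le\|\widetilde k_\tau\|_1\le C\int_{Y_\tau}k\le C\log(2/\tau).
\]

By \eqref{integrable}, \eqref{pointwise}, and dominated convergence, $\widetilde k_\tau\to k$ in $L^{3/2}(Y)$. For a function $f$ on $Y$, let $F_\tau f$ be the step function equal to $(\mathbf 1_{Y_\tau}f)^\wedge(m,n\tau)$ on $\{m\}\times E_n$, so that $b_\tau=F_\tau\widetilde k_\tau$. Clearly $\|F_\tau f\|_\infty\le\|f\|_1$, and Parseval's identity on $Y_\tau$ gives $\|F_\tau f\|_2\le2\pi\|f\|_2$. By the Riesz--Thorin theorem, $\|F_\tau f\|_3\le C\|f\|_{3/2}$. If $f\in C_c^\infty(Y)$, then $\widehat f$ is continuous and rapidly decreasing, so $F_\tau f\to\widehat f$ in $L^3(\Lambda)$. By density, the same is true for every $f\in L^{3/2}(Y)$. Therefore
\[
\|b_\tau-b\|_3\le C\|\widetilde k_\tau-k\|_{3/2}+\|F_\tau k-\widehat k\|_3\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Spectral limit for the horn torus}
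\label{sec:horn}

\subsection{Limit of all Fourier blocks}

With $b$ and $d$ as in \eqref{symbols}, the limiting operators of \cite{Choi} act on $L^2(\RR)$ by
\[
(\Lcal_mu)(s)=d(m,s)\,u(s)+\frac12\int_\RR\sqrt{b(m,s)}\;e^{-|s-s'|}\sqrt{b(m,s')}\;u(s')\,ds' .
\]
Note that $\Lcal_{-m}=\Lcal_m$. We work with the sum $\Lcal=\bigoplus_{m\in\ZZ}\Lcal_m$ on $L^2(\Lambda)$. Let $M_f$ denote multiplication by $f$, and let $T$ denote convolution with $\frac12e^{-|s|}$ in the variable $s$. Then
\[
\Lcal=M_d+\Vcal,\qquad \Vcal=M_{\sqrt b}\,T\,M_{\sqrt b}.
\]
For $f,g\in L^6(\Lambda)$, we have the standard bound
\begin{equation}\label{young}
\|M_fTM_g\|_{L^2(\Lambda)\to L^2(\Lambda)}\le C\|f\|_6\|g\|_6 .
\end{equation}
Indeed, on each line $\{m\}\times\RR$, the factors $M_g$, $T$, $M_f$ map $L^2\to L^{3/2}\to L^3\to L^2$ by the inequalities of H\"older and Young. Since $\sqrt b\in L^6(\Lambda)$, the operator $\Lcal$ is bounded and self-adjoint.

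For $0<\tau\le1$, let $\Lcal^\tau=M_{d_\tau}+\Vcal^\tau$, where $\Vcal^\tau$ acts on the line $\{m\}\times\RR$ with the kernel
\[
\frac{\sinh\tau}{2\tau}\sqrt{b_\tau(m,s)}\;e^{-|n-l|\tau}\sqrt{b_\tau(m,s')},
\qquad s\in E_n,\ s'\in E_l .
\]
Let $X_\tau\subset L^2(\Lambda)$ be the closed span of the orthonormal functions $\tau^{-1/2}\mathbf 1_{\{m\}\times E_n}$.

\begin{prop}\label{prop:norm}
The operator $\Lcal^\tau$ is bounded and self-adjoint, and $X_\tau$ reduces it. Its part on $X_\tau$ is unitarily equivalent to $\Kcal^*_\tau$, and its part on $X_\tau^\perp$ has spectrum in $[-\frac12-C\tau,C\tau]$. As $\tau\downarrow0$, we have $\|\Lcal^\tau-\Lcal\|\to0$.
\end{prop}

\begin{proof}
Let $G_\tau=M_{\sqrt{b_\tau}}\,T\,M_{\sqrt{b_\tau}}$. Since $|\sqrt{b_\tau}-\sqrt b|^2\le|b_\tau-b|$, Proposition~\ref{prop:entries} shows that $\sqrt{b_\tau}\to\sqrt b$ in $L^6(\Lambda)$. Hence $\|G_\tau-\Vcal\|\to0$ by \eqref{young}. For $s\in E_n$ and $s'\in E_l$, the numbers $|n-l|\tau$ and $|s-s'|$ differ by at most $\tau$. The kernel of $\Vcal^\tau$ is therefore the positive kernel of $G_\tau$ times a factor which is uniformly $1+O(\tau)$. This gives $\|\Vcal^\tau-G_\tau\|\le C\tau\|G_\tau\|$. Together with \eqref{uniform}, it proves the boundedness and the norm convergence.

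The kernel of $\Vcal^\tau$ is real, symmetric, and constant on each $E_n\times E_l$. Thus $\Vcal^\tau$ is self-adjoint, has range in $X_\tau$, and vanishes on $X_\tau^\perp$. The operator $M_{d_\tau}$ preserves both subspaces. In the above basis of $X_\tau$, the matrix of $\Lcal^\tau$ is \eqref{matrix}. On $X_\tau^\perp$ we have $\Lcal^\tau=M_{d_\tau}$, and $-\frac12-C\tau\le d_\tau\le C\tau$ by \eqref{uniform} and Lemma~\ref{lem:bessel}.
\end{proof}

We put
\[
\Sigma_+=\bigcup_{m\ge0}\bigl(\sigma(\Lcal_m)\cap(0,1/2]\bigr).
\]

\begin{prop}\label{prop:limit}
We have $\sigma_{\mathrm{ess}}(\Lcal)=[-1/2,0]$ and $\sigma(\Lcal)=[-1/2,0]\cup\Sigma_+$. The set $\Sigma_+$ is infinite, and $0$ is its only accumulation point.
\end{prop}

\begin{proof}
If $f$ is bounded and has compact support in $\Lambda$, then $M_fTM_f$ is Hilbert--Schmidt. Such functions approximate $\sqrt b$ in $L^6(\Lambda)$, so $\Vcal$ is compact by \eqref{young}. By Lemma~\ref{lem:bessel}, the continuous function $d$ has essential range $[-1/2,0]$. Weyl's theorem now gives $\sigma_{\mathrm{ess}}(\Lcal)=[-1/2,0]$.

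Proposition~\ref{prop:norm} shows that $\|\Lcal^\tau\|\le\frac12+C\tau$, and hence $\|\Lcal\|\le\frac12$. The rest of $\sigma(\Lcal)$ thus consists of eigenvalues of finite multiplicity in $(0,1/2]$, which can accumulate only at $0$. Every eigenvalue of a direct sum is an eigenvalue of a summand, and $\sigma(\Lcal_m)\subset\sigma(\Lcal)$. Hence these eigenvalues form the set $\Sigma_+$.

Fix $m$, and let $u_R=b(m,\cdot)^{-1/2}\mathbf 1_{[R,R+2]}$ for $R>0$. By Lemma~\ref{lem:bessel}, as $R\to\infty$,
\[
\langle\Lcal_mu_R,u_R\rangle
=\int_R^{R+2}\frac{d(m,s)}{b(m,s)}\,ds+\frac12\int_0^2\!\!\int_0^2e^{-|s-s'|}\,ds\,ds'
\longrightarrow-1+(1+e^{-2})>0 .
\]
So every $\Lcal_m$ has a positive eigenvalue. As the multiplicities in $\Lcal$ are finite, $\Sigma_+$ is infinite.
\end{proof}

\subsection{Spectral limit}

\begin{theorem}\label{thm:horn}
The set $\Sigma_+$ is infinite, contains $1/2$, and has $0$ as its only accumulation point. We have
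\begin{equation}\label{hornlimit}
\lim_{\tau\downarrow0}d_{\mathrm H}\bigl(\sigma(\Kcal^*_\tau),\,[-1/2,0]\cup\Sigma_+\bigr)=0 .
\end{equation}
In particular, $\min\sigma(\Kcal^*_\tau)\to-1/2$, and any compact interval in $(0,1/2]\setminus\Sigma_+$ is disjoint from $\sigma(\Kcal^*_\tau)$ once $\tau$ is small. If $\lambda>0$ and $\lambda\notin\Sigma_+$, then for all small $\tau$,
\begin{equation}\label{count}
N_+(\lambda,\Kcal^*_\tau)=N_+(\lambda,\Lcal_0)+2\sum_{m=1}^\infty N_+(\lambda,\Lcal_m),
\end{equation}
and only finitely many terms of the sum are nonzero.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:limit}, the limit set in \eqref{hornlimit} is $\sigma(\Lcal)$. Proposition~\ref{prop:norm} gives $\sigma(\Kcal^*_\tau)\subset\sigma(\Lcal^\tau)$. By \eqref{dist}, every point of $\sigma(\Kcal^*_\tau)$ therefore lies within $\|\Lcal^\tau-\Lcal\|$ of $\sigma(\Lcal)$, and this norm tends to $0$.

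For the other direction, let $P_\tau$ be the orthogonal projection onto $X_\tau$. It averages over intervals of length $\tau$, so $P_\tau\to\Id$ strongly. For $\mu\in\sigma(\Lcal)$ and a unit vector $u\in L^2(\Lambda)$, we apply \eqref{dist} on $X_\tau$ to get
\[
\dist(\mu,\sigma(\Kcal^*_\tau))\,\|P_\tau u\|\le\|(\Lcal^\tau-\mu)P_\tau u\|\longrightarrow\|(\Lcal-\mu)u\| .
\]
The infimum of the last quantity over $u$ is zero, so $\dist(\mu,\sigma(\Kcal^*_\tau))\to0$. These distances are $1$-Lipschitz in $\mu$, and hence they converge uniformly on the compact set $\sigma(\Lcal)$. This proves \eqref{hornlimit} and the two consequences stated after it. Since $1/2\in\sigma(\Kcal^*_\tau)$ for all $\tau$, it also gives $1/2\in\Sigma_+$. The other properties of $\Sigma_+$ are in Proposition~\ref{prop:limit}.

Finally, let $\lambda>0$ and $\lambda\notin\Sigma_+$, so that $\lambda\notin\sigma(\Lcal)$. For small $\tau$, the part of $\Lcal^\tau$ on $X_\tau^\perp$ has no spectrum above $\lambda$. By \eqref{rank},
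\[
N_+(\lambda,\Kcal^*_\tau)=N_+(\lambda,\Lcal^\tau)=N_+(\lambda,\Lcal)=\sum_{m\in\ZZ}N_+(\lambda,\Lcal_m).
\]
This number is finite by Proposition~\ref{prop:limit}, and \eqref{count} follows from $\Lcal_{-m}=\Lcal_m$.
\end{proof}

\section{Spectral limit for the thin ring}
\label{sec:ring}

For $\tau\ge1$, let $t=\log\coth(\tau/2)$. Then
\begin{equation}\label{dual}
\sinh t\,\sinh\tau=1,\qquad \coth t=\cosh\tau,\qquad 2e^{-\tau}\le t\le\sinh t\le\min\{1,Ce^{-\tau}\}.
\end{equation}
In particular, Proposition~\ref{prop:entries} applies at the parameter $t$. For the kernels \eqref{kernels}, the duality of \cite[Lemma~6.1]{Choi} is just the exchange of the two angles.

\begin{lemma}\label{lem:duality}
For all $m,n\in\ZZ$, we have
\[
b_{mn}(\tau)=\sinh t\;b_{nm}(t),\qquad
d_{mn}(\tau)+d_{nm}(t)=-\frac{\cosh\tau}2\,b_{mn}(\tau).
\]
\end{lemma}

\begin{proof}
By \eqref{dual}, $q_t(\theta,\phi)=\sinh^2t\;q_\tau(\phi,\theta)$. Hence
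\[
k_\tau(\phi,\theta)=\sinh t\;k_t(\theta,\phi),\qquad
h_t(\theta,\phi)=-\frac{\cosh\tau}2\,\frac{1-\cos\theta}{q_\tau(\phi,\theta)}\,k_\tau(\phi,\theta).
\]
It follows that $h_\tau(\phi,\theta)+h_t(\theta,\phi)=-\frac12\cosh\tau\;k_\tau(\phi,\theta)$. Taking Fourier coefficients gives both formulas.
\end{proof}

\begin{theorem}\label{thm:ring}
For $\tau\ge1$, we have
\[
d_{\mathrm H}\bigl(\sigma(\Kcal^*_\tau),[0,1/2]\bigr)\le C\tau e^{-\tau},
\qquad
-C\tau e^{-\tau}\le\min\sigma(\Kcal^*_\tau)\le0 .
\]
\end{theorem}

\begin{proof}
By \eqref{matrix} and Lemma~\ref{lem:duality},
\[
\widetilde K_\tau=\diag\bigl(-d_{nm}(t)\bigr)+\Acal_\tau\Bigl(W_\tau-\frac{\cosh\tau}2\,\Id\Bigr)\Acal_\tau .
\]
The function $w_\tau$ in \eqref{poisson} takes its values between $\frac12(\cosh\tau-1)$ and $\frac12(\cosh\tau+1)$, so the operator in the large parentheses has norm at most $\frac12$. By Lemma~\ref{lem:duality}, \eqref{uniform}, and \eqref{dual},
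\[
\|\Acal_\tau\|^2=\sinh t\,\sup_{m,n}b_{nm}(t)\le C\tau e^{-\tau},
\qquad
|d_{nm}(t)-d(n,mt)|\le Ce^{-\tau}.
\]
Thus $\widetilde K_\tau$ differs from $\diag(-d(n,mt))$ by at most $C\tau e^{-\tau}$ in norm.

By Lemma~\ref{lem:bessel}, all the numbers $-d(n,mt)$ lie in $[0,1/2]$. Those with $n=0$ and $m=0,1,2,\dots$ start at $1/2$ and tend to $0$, in steps of size at most $Ct$ by \eqref{lipschitz}. The spectrum of this diagonal operator is therefore within Hausdorff distance $Ct$ of $[0,1/2]$, and \eqref{dist} gives the first assertion. The second follows from the first, because the compact operator $\Kcal^*_\tau$ has $0$ in its spectrum.
\end{proof}

\end{document}
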